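\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Integral cohomology of moduli spaces of graphs]{A short proof that the
integral cohomology of moduli spaces of graphs does not stabilize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jensen's theorem says that, in certain degrees, either the stable rational
cohomology of $\Aut(F_n)$ or $\Out(F_n)$ is nonzero, or the integral cohomology
of the corresponding moduli space of graphs fails to stabilize one degree higher.
The original argument needs a classification of graphs with $p$-symmetry in rank
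$2p-1$ and a spectral sequence calculation of Glover and Mislin in rank $p+1$.
We give a proof of the whole theorem that needs neither. The torsion is detected
on at most four triangles in one case, and by counting the vertices and edges of
a finite graph in the other.
\end{abstract}

\maketitle

\section{Introduction}

Write $F_m$ for the free group of rank $m$. The group $\Out(F_m)$ acts on the
spine $\hat X_m$ of outer space \cite{CV}, and $\Aut(F_m)$ acts on the spine
$X_m$ of auter space \cite{HV1}. The quotients $\hat Q_m$ and $Q_m$ are the
moduli spaces of graphs and of pointed graphs. They have the same rational
cohomology as the groups. In each degree the cohomology of the groups is
independent of $m$ for large $m$ \cite{H,HV2}, and we denote the stable value by
putting $\infty$ in place of $m$. Over the integers the moduli spaces behave
differently. Say that a sequence of groups \emph{never stabilizes} if no tail of
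it consists of mutually isomorphic groups. We give a new proof of the following
two theorems of Jensen \cite{J}.

\begin{thm}\label{out}
Let $k\geq 1$ and $i\in\{0,1\}$. If $H^{4k+i}(\Out(F_\infty);\Q)=0$, then
$H^{4k+i+1}(\hat Q_m;\Z)$ never stabilizes as $m\to\infty$.
\end{thm}

\begin{thm}\label{aut}
Let $k\geq 1$. If $H^{4k}(\Aut(F_\infty);\Q)=0$, then $H^{4k+1}(Q_m;\Z)$ never
stabilizes as $m\to\infty$.
\end{thm}

Galatius \cite{G} has since proved that the stable rational cohomology vanishes
in every positive degree. His theorem is not used in our proofs, but it removes
the hypotheses:

\begin{cor}
For every $k\geq1$, none of $H^{4k+1}(\hat Q_m;\Z)$, $H^{4k+2}(\hat Q_m;\Z)$ and
$H^{4k+1}(Q_m;\Z)$ stabilizes as $m\to\infty$.
\end{cor}

As in \cite{J}, the reason is that $p$-torsion appears for all large primes $p$,
in a rank that grows with $p$. Jensen finds it from the first $2p-2$ rows of an
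equivariant spectral sequence. For $\Aut(F_{2p-1})$ he computes these rows by
listing the graphs with a symmetry of order $p$, and for $\Out(F_{p+1})$ he
quotes them from Glover and Mislin \cite{GM}. Our simplification is that the rows
need not be computed. A class supported on maximal simplices of the $p$-singular
locus extends by zero over the rest of that locus, whatever the rest may be, and
it can be shown to be nonzero on a small subcomplex (Lemma \ref{detect}).

The examples to which we apply this come from earlier work. The graph $W$ of
Section \ref{wheel} is Jensen's $\Upsilon^2_{2p-1}$, and our triangles are among
the simplices he singles out as having exactly $\Z/p$ symmetry. We use $W$
without a basepoint as well, which settles the case $i=0$ of Theorem \ref{out} by
a route different from that of \cite{J} (see Remark \ref{entry}). The count in
Section \ref{free} is a rough lower bound for an entry that \cite{J} takes from
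\cite{GM}. Andrew and Patchkoria \cite{AP} make a closely related, exact, orbit
count to find the rational homology of a centralizer in $\Out(F_{p+1})$.

Throughout, $p\geq5$ is a prime, and cohomology has coefficients in the
localization $\Z_{(p)}$ unless others are shown. We write $\Sigma_p$ for the
symmetric group and $D_{2m}$ for the dihedral group of order $2m$.

Section \ref{basics} contains the background and the detection lemma. Section
\ref{free} proves Theorem \ref{out} for $i=1$. Section \ref{wheel} describes the
symmetries of $W$, and Section \ref{end} uses them to finish both theorems.

\section{Basics about the spines and equivariant cohomology}\label{basics}

Let $(G,X)$ be either $(\Out(F_n),\hat X_n)$ or $(\Aut(F_n),X_n)$. We call these
the \emph{unpointed} and \emph{pointed} cases. We use the following standard facts
\cite{CV,HV1,SV}. The simplicial complex $X$ is contractible and $X/G$ is a finite
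cell complex. The vertices of $X$ are the marked connected graphs of rank $n$ whose
vertices have valence at least three. In the pointed case there is also a
basepoint, which is allowed to have valence two. (It will not matter whether
separating edges are permitted.) An $r$-simplex is given by a marked graph
$\Gamma$, its \emph{top vertex}, together with a chain of forests
$\emptyset=\Phi_0\subsetneq\dots\subsetneq\Phi_r$ in $\Gamma$. Its vertices are
the graphs $\Gamma/\Phi_j$. Here a forest is regarded as a set of edges.

Two simplices lie in the same orbit exactly when their graphs, with the chains of
forests, are isomorphic. The stabilizer $G_\sigma$ of a simplex $\sigma$ fixes it
pointwise, and is the group of automorphisms of $\Gamma$ preserving every
$\Phi_j$. These identifications are compatible with collapsing forests. In the
pointed case all isomorphisms must preserve basepoints. We call $\sigma$
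\emph{$p$-singular} if $p$ divides $|G_\sigma|$. The $p$-singular simplices form
a subcomplex.

For a $G$-invariant subcomplex $Y\subseteq X$, the filtration by skeleta gives a
spectral sequence \cite[VII.7]{B}
\begin{equation}\label{ss}
E_1^{r,s}(Y)=\prod_{\sigma}H^s(G_\sigma)\ \Longrightarrow\ H_G^{r+s}(Y),
\end{equation}
where $\sigma$ runs over representatives of the orbits of $r$-simplices of $Y$.
An element $c\in E_1^{r,s}(Y)$ can be viewed as a conjugation-equivariant choice
of a class $c(\sigma)\in H^s(G_\sigma)$ for every $r$-simplex $\sigma$. Then
$d_1$ is the simplicial coboundary, formed using restriction maps. The row $s=0$
is the cellular cochain complex of $Y/G$. There is a version for pairs, and
$H_G^*(X)=H^*(G)$.

If $K$ is a finite group and $s>0$, then $H^s(K)$ is a finite $p$-group, which is
zero if $p\nmid|K|$. If $C$ has order $p$, then $H^s(C)=0$ for odd $s$, and
$H^{2j}(C)\cong\Z/p$ for $j>0$, with the automorphism $g\mapsto g^\lambda$ acting
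as multiplication by $\lambda^j$. If such a $C$ is a Sylow subgroup of $K$, then
restriction gives an isomorphism (Swan \cite{S}; see also \cite[III.10]{B})
\begin{equation}\label{swan}
H^s(K)\cong H^s(C)^{N_K(C)}.
\end{equation}
In particular $H^s(\Sigma_p)=0$ for $0<s<2p-2$.

The hypotheses of the two theorems enter only through the next lemma.

\begin{lemma}\label{stable}
Let $G_n$ be $\Aut(F_n)$ for all $n$, or $\Out(F_n)$ for all $n$. If $d\geq 1$ and
$H^d(G_\infty;\Q)=0$, then for all sufficiently large primes $p$ we have
$H^d(G_n;\Z_{(p)})=0$ for every $n\geq 2d+4$.
\end{lemma}

\begin{proof}
The groups $H_{d}(G_n;\Z)$ and $H_{d-1}(G_n;\Z)$ are finitely generated, and by
homological stability \cite{HV2} they do not depend on $n\geq2d+4$. The first is
finite by hypothesis. By the universal coefficient theorem, any prime for which
the second has no $p$-torsion will do.
\end{proof}

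\begin{lemma}\label{detect}
Let $Y\subseteq X$ be a $G$-invariant subcomplex of dimension $r$, and let $s>0$.
Suppose that
\begin{enumerate}
\item[(a)] no $r$-simplex of $Y$ is a proper face of a $p$-singular simplex of $X$;
\item[(b)] $E_\infty^{r,s}(Y)\neq0$;
\item[(c)] $H^{r+s}(G)=0$.
\end{enumerate}
Then $H^{r+s+1}(X/G;\Z)$ contains an element of order $p$.
\end{lemma}

\begin{proof}
Put $d=r+s$, and let $S$ be the union of $Y$ and all the $p$-singular simplices.
By (a), deleting the interiors of the $r$-simplices of $Y$ from $S$ leaves a
subcomplex $S'$. Excision gives
\[
H^d_G(S,S')\cong H^d_G(Y,Y^{(r-1)})=E_1^{r,s}(Y).
\]
This is a finite $p$-group, and its image in $H_G^d(Y)$ is $E_\infty^{r,s}(Y)$.
So by (b) there is a torsion class $u\in H^d_G(S)$ with $u|_Y\neq0$.

The projection $\pi$ from the Borel construction to the orbit space gives a
commutative diagram with exact rows
\[
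\begin{array}{ccccccc}
&&H^d(S/G)&\xrightarrow{\ \delta\ }&H^{d+1}(X/G,S/G)&\longrightarrow&H^{d+1}(X/G)\\[3pt]
&&\big\downarrow{\scriptstyle\pi^*}&&\big\downarrow{\scriptstyle\cong}\\[3pt]
0=H^d(G)&\longrightarrow&H^d_G(S)&\xrightarrow{\ \delta\ }&H_G^{d+1}(X,S).
\end{array}
\]
The second vertical map is an isomorphism because simplices outside $S$ have
stabilizers of order prime to $p$, so that the spectral sequence of $(X,S)$ has
only its bottom row. Thus $\delta u$ determines a torsion class
$v\in H^{d+1}(X/G)$. If $v$ were zero, the diagram would give $u=\pi^*w$ for some
$w\in H^d(S/G)$. Then $u|_Y$ would be pulled back from $H^d(Y/G)$, which vanishes
because $d>\dim Y$. Hence $v$ is a nonzero torsion element of
$H^{d+1}(X/G;\Z)\otimes\Z_{(p)}$.
\end{proof}

\section{Graphs with a free $\Z/p$ action}\label{free}

In this section $G=\Out(F_{p+1})$. For a nonzero pair $(x,y)\in\F_p^2$, let
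$\Gamma(x,y)$ be the graph with vertices $u_t,v_t$ $(t\in\F_p)$ and with three
edges from each $u_t$, ending at $v_t$, $v_{t+x}$ and $v_{t+y}$. It is connected,
trivalent and bipartite, so it has no separating edge, and its rank is $p+1$. The
$p$ edges of the first kind form a forest $M$. The quotient
$\bar\Gamma(x,y)=\Gamma(x,y)/M$ is the Cayley graph of $\F_p$ with generators
$x$ and $y$. The shift $\tau\colon t\mapsto t+1$ generates a group $C$ of order
$p$ that acts on both graphs.

Both graphs are connected and have valence less than $p$. An automorphism of
$p$-power order that fixes a vertex therefore fixes every half-edge there, and
by connectedness it is trivial. So every $p$-group of automorphisms acts freely
on the $2p$ or $p$ vertices. In particular $C$ is a Sylow subgroup of both
automorphism groups.

Let $Y\subseteq\hat X_{p+1}$ be the union of the $1$-simplices given by the pairs
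$(\Gamma(x,y),M)$, with all possible markings.

\begin{lemma}\label{count}
If $p>37$ and $k\geq1$, then $Y$ satisfies \textup{(a)} and \textup{(b)} of
Lemma \ref{detect} with $r=1$ and $s=4k$.
\end{lemma}

\begin{proof}
A trivalent graph is the top vertex of every simplex containing it. A group of
order $p$ acts freely on the vertices of $\Gamma(x,y)$, hence also on its edges,
and a forest in $\Gamma(x,y)$ has fewer than $2p$ edges. So every nonempty
invariant forest has exactly $p$ edges, and no one of them properly contains
another. This proves (a).

For (b), it suffices to show that $\dim_{\F_p}E_1^{1,4k}(Y)>\dim_{\F_p}E_1^{0,4k}(Y)$.

\emph{Edges.} Let $\phi\colon(\Gamma(x,y),M)\to(\Gamma(x',y'),M)$ be an
isomorphism with $\phi\tau\phi^{-1}=\tau^\lambda$. Since $\phi$ preserves $M$ and
the bipartition, it sends $\{u_t,v_t\}$ to $\{u_{\lambda t+c},v_{\lambda t+c}\}$
for some constant $c$, and it either always preserves or always exchanges the
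letters $u$ and $v$. Looking at the edges outside $M$, we obtain an equality of
multisets
\begin{equation}\label{scale}
\{x',y'\}=\{\mu x,\mu y\},\qquad\text{where }\mu=\pm\lambda.
\end{equation}
Take $(x',y')=(x,y)$. Then $\mu^2$ fixes both $x$ and $y$, so $\lambda^2=1$. Thus
the normalizer of $C$ in an edge stabilizer acts trivially on $H^{4k}(C)$. By
\eqref{swan}, each edge of $Y/G$ contributes one copy of $\Z/p$ to
$E_1^{1,4k}(Y)$. Next, by Sylow's theorem, any two isomorphic pairs are related
by an isomorphism $\phi$ as above. So \eqref{scale} shows that an edge of $Y/G$
determines the point $(x:y)\in\mathbb P^1(\F_p)$ up to exchanging $x$ and $y$.
Hence there are at least $(p+1)/2$ edges.

\emph{Vertices.} By \eqref{swan}, each vertex of $Y/G$ contributes at most one
copy of $\Z/p$ to $E_1^{0,4k}(Y)$. Up to isomorphism, both graphs depend only on
the ratio $a=y/x\in\mathbb P^1(\F_p)$, and both are unchanged by $a\mapsto1/a$.
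Renaming $v_{t+x}$ as $v_t$ shows that $\Gamma(x,y)\cong\Gamma(-x,y-x)$, and
clearly $\bar\Gamma(x,y)\cong\bar\Gamma(-x,y)$. So the type of $\Gamma(x,y)$ is
constant on the orbits of the group $\langle 1/a,\,1-a\rangle$ of order $6$, and
that of $\bar\Gamma(x,y)$ on the orbits of the group $\langle 1/a,\,-a\rangle$ of
order $4$. A nontrivial M\"obius transformation has at most two fixed points.
By Burnside's lemma, the number of vertices is at most
\[
\frac{p+11}{6}+\frac{p+7}{4}=\frac{p+1}{2}-\frac{p-37}{12}<\frac{p+1}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{out} for $i=1$]
By Lemma \ref{stable}, $H^{4k+1}(\Out(F_{p+1}))=0$ for all large primes $p$.
Lemmas \ref{detect} and \ref{count} then give an element of order $p$ in
$H^{4k+2}(\hat Q_{p+1};\Z)$. A finitely generated abelian group has $p$-torsion
for only finitely many $p$, so these groups never stabilize.
\end{proof}

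\begin{rem}\label{entry}
For $i=0$, the argument in \cite[\S3]{J} uses an entry $E_2^{0,4k}\cong\Z/p$, with
$0<4k<2p-2$, in the spectral sequence of all of $\hat X_{p+1}$. We have not
compared this quotation with \cite{GM}, but the entry appears to us to be zero.
The fixed set of a subgroup of order $p$ is connected, so a class in
$E_2^{0,4k}$ restricts on that subgroup to a class invariant under its normalizer.
The classification in \cite{AP} shows that each element of order $p$ in
$\Out(F_{p+1})$ is conjugate to all its nontrivial powers. All these restrictions
therefore vanish, and they detect the class because $\Out(F_{p+1})$ has no
subgroup of order $p^2$. Nothing below depends on this remark.
\end{rem}

\section{Symmetry groups of the double wheel}\label{wheel}

From now on $n=2p-1$, and we treat the pointed and unpointed cases together. The
\emph{double wheel} $W$ consists of a $2p$-gon with vertices $t\in\Z/2p$, called
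the rim, two further vertices $h_0$ and $h_1$, called hubs, and a spoke from each
$t$ to $h_{t\bmod2}$. It has $2p+2$ vertices and $4p$ edges, so its rank is
$2p-1$. In the pointed case the basepoint is $h_0$. Fix a marking of $W$.

The hubs are the only vertices of valence $p$. So the automorphisms of $W$ are
the maps $t\mapsto\pm t+c$ of the rim, and the hubs are fixed when $c$ is even.
Let $C\cong\Z/p$ be the group of rotations $t\mapsto t+c$ with $c$ even. It acts
freely on the edges. We say that an element \emph{inverts} $C$ if it conjugates
each element of $C$ to its inverse.

Let $A$ be the set of rim edges $\{t,t+1\}$ with $t$ even, let $B_i$ be the set of
spokes at $h_i$, and put $T_i=A\cup B_i$ for $i=0,1$. These are $C$-invariant
forests, and their quotients are as follows.
\begin{itemize}
\item $W/A$ is a $p$-gon with every vertex joined to both hubs. Its automorphism
group is $D_{2p}\times\Z/2$, where the second factor exchanges the hubs.
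\item $W/B_i$ has $p$ vertices besides the hubs. Each is joined to $h_{1-i}$ by
one edge and to $h_i$ by two, exactly one of which is in $A$. Its automorphism
group is $\Z/2\wr\Sigma_p$.
\item $W/T_i$ has $p$ loops at $h_i$ and $p$ edges joining the hubs. Its
automorphism group is $(\Z/2\wr\Sigma_p)\times\Sigma_p$.
\end{itemize}
We name the vertex $W/\Phi$ of $X$ by the forest $\Phi$, and consider the four
triangles
\[
[\emptyset,A,T_i],\qquad[\emptyset,B_i,T_i]\qquad(i=0,1).
\]

\begin{lemma}\label{sym}
In both the pointed and the unpointed case:
\begin{enumerate}
\item[(1)] Each of the four triangles has stabilizer $C$, and none is a proper
face of a $p$-singular simplex.
\item[(2)] The stabilizer of each of the edges $[\emptyset,B_i]$, $[A,T_i]$ and
$[B_i,T_i]$ contains an element inverting $C$. In the unpointed case so does that
of $[\emptyset,A]$.
\item[(3)] If $v$ is a vertex of one of the triangles, then $H^s(G_v)=0$ for odd
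$s<2p-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stabilizer consists of the automorphisms of $W$ preserving both $A$ and
$B_i$. Preserving $B_i$ means that $c$ is even, and a reflection $t\mapsto -t+c$
with $c$ even does not preserve $A$. So the stabilizer is $C$.

A $p$-singular simplex properly containing one of the triangles must therefore
be fixed by $C$. Its top vertex cannot be $W$, since a chain of three nonempty
$C$-invariant forests would end in one with at least $3p$ edges, and $W$ has only
$2p+2$ vertices. So $W=W'/\Phi$ for a nonempty $C$-invariant forest $\Phi$ in a
graph $W'$ belonging to $X$. Let $U$ be a component of $\Phi$. It is a tree with
at least two leaves. It contains the basepoint or else collapses to a vertex of
valence at least four, and either way it collapses to a hub. Thus $C$ preserves
$U$ and permutes transitively the $p$ spokes attached to it. Each leaf of $U$
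carries a spoke, so the spokes are not all attached at one vertex. As $p$ is
prime, they are attached at $p$ distinct vertices. Every leaf of $U$ then has
valence two in $W'$. This is impossible, because only the basepoint may have
valence two.

(2) For $[\emptyset,B_i]$ use the reflection $t\mapsto-t$ of $W$. For $[A,T_i]$ use
a reflection of the $p$-gon in $W/A$ that fixes both hubs. The stabilizer of
$[B_i,T_i]$ is the group of automorphisms of $W/B_i$ preserving $A$. This is
$\Sigma_p$, in which $C$ is generated by a $p$-cycle and so is inverted. For
$[\emptyset,A]$ use $t\mapsto1-t$, which exchanges the hubs.

(3) For $W$, $W/A$ and $W/B_i$ the Sylow $p$-subgroup has order $p$, and
\eqref{swan} applies. For $W/T_i$ the stabilizer is an extension of
$\Sigma_p\times\Sigma_p$ by a normal $2$-group. Its cohomology vanishes for
$0<s<2p-2$ by the K\"unneth formula.
\end{proof}

\section{The cohomology of the quotients never stabilizes}\label{end}

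Put $z_i=[\emptyset,A,T_i]-[\emptyset,B_i,T_i]$. This chain is a square cut along a
diagonal, with boundary
\[
\partial z_i=[\emptyset,A]+[A,T_i]-[B_i,T_i]-[\emptyset,B_i].
\]
Let $z=z_0$ in the unpointed case and $z=z_0-z_1$ in the pointed case, where the
edge $[\emptyset,A]$ cancels. By Lemma \ref{sym}(2), \emph{every edge occurring in
$\partial z$ is fixed by an element inverting $C$}. Let $Y$ now be the union of
the $G$-translates of the triangles occurring in $z$.

\begin{lemma}\label{disc}
If $k\geq1$ and $p>2k$, then $Y$ satisfies \textup{(a)} and \textup{(b)} of
Lemma \ref{detect} with $r=2$ and $s=4k-2$.
\end{lemma}

\begin{proof}
Condition (a) is Lemma \ref{sym}(1). By Lemma \ref{sym}(3) we have
$E_1^{0,s+1}(Y)=0$, so $E_\infty^{2,s}(Y)$ is the cokernel of
$d_1\colon E_1^{1,s}(Y)\to E_1^{2,s}(Y)$. We show that $d_1$ is not onto.

For $c\in E_1^{q,s}(Y)$ and a $q$-chain $\sum n_\sigma\sigma$ of simplices of $Y$
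fixed by $C$, define
\[
\Big\langle c,\sum n_\sigma\sigma\Big\rangle=\sum n_\sigma\,c(\sigma)|_C\ \in\ H^s(C)\cong\Z/p.
\]
Let $b\in E_1^{1,s}(Y)$, and let $e$ be an edge occurring in $\partial z$. The class
$b(e)|_C$ is invariant under the normalizer of $C$ in $G_e$. That normalizer
contains an element inverting $C$, which acts on $H^{4k-2}(C)$ by
$(-1)^{2k-1}=-1$. So $b(e)|_C=0$, and therefore
\[
\langle d_1b,z\rangle=\langle b,\partial z\rangle=0.
\]

On the other hand, $\sigma=[\emptyset,A,T_0]$ is the only triangle of $z$ in its
orbit. Indeed, no automorphism of $W$ takes the rim edges $A$ to spokes, and in
the pointed case none takes $B_0$ to $B_1$. Since $G_\sigma=C$, there is a nonzero
$c\in E_1^{2,s}(Y)$ supported on the orbit of $\sigma$. It satisfies
$\langle c,z\rangle=c(\sigma)\neq0$, so it is not in the image of $d_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aut}, and of Theorem \ref{out} for $i=0$]
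Let $G$ be $\Aut(F_{2p-1})$ or $\Out(F_{2p-1})$, respectively. By Lemma
\ref{stable}, $H^{4k}(G)=0$ for all large primes $p$. Lemmas \ref{detect} and
\ref{disc} then give an element of order $p$ in $H^{4k+1}(Q_{2p-1};\Z)$ or
$H^{4k+1}(\hat Q_{2p-1};\Z)$, respectively. These groups are finitely generated
and infinitely many primes occur, so they never stabilize.
\end{proof}

\end{document}
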